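# On the exact quantum fate of big-freeze and sudden singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar-field models of dark energy can develop singularities at a finite scale factor. The vanishing of the wave function there (the DeWitt criterion) has been studied in a Born–Oppenheimer approximation and for special potentials. We treat the exact Wheeler–DeWitt equation for standard and phantom fields whose potential diverges regularly at $\phi=0$. All admissible solutions vanish at the singularity if and only if $\int_0|\phi V(\phi)|\,d\phi=\infty$. For a standard field every smooth solution is admissible. For a phantom field we require a bounded spectrum of the Hubble rate, and we show that some restriction is necessary. For the generalized Chaplygin gas, the criterion then holds automatically at the big freeze for every $\beta<-1$, and we obtain the exact asymptotic form of the wave function. At the big *démarrage* and the big brake it fails generically for every $\beta>0$.

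## I. INTRODUCTION

The accelerated expansion of the Universe has motivated many models of dark energy, and several of them predict singularities quite unlike the big bang. Some occur while the universe has a finite, macroscopic size. They offer a simple setting in which to ask whether quantum gravity removes singularities. In quantum geometrodynamics the usual test is DeWitt's proposal [1] that the wave function should vanish there.

We are concerned with two classes in the scheme of [2].

- At a type-III singularity, or big freeze, the Hubble rate $H$ diverges at finite scale factor.
- At a type-II, or sudden, singularity, $H$ stays finite and its time derivative diverges. The big brake and the big *démarrage* are examples.

Both can be induced by a generalized Chaplygin gas (GCG), $p=-A/\rho^\beta$, realized by a scalar field.

Bouhmadi-López, Kiefer, Sandhöfer and Moniz [3] studied the quantum theory of the big freeze and the big *démarrage*. They used a Born–Oppenheimer approximation and replaced the potential by its inverse-square form for $|\beta|\gg1$. The resulting wave functions all vanish at the singularity. They left open a general classification of singularities by their avoiding states.

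The big brake with $\beta=1$ had been treated in the same approximation, using the regular Coulomb eigenfunctions [4]. Bouhmadi-López, Kiefer and Krämer [5] later found, again in this approximation, that only special solutions vanish at type-IV singularities. They conjectured that weak singularities are not generically avoided. Reviews are given in [6, 7]. Whether a vanishing wave function implies avoidance was questioned in [8]. A second criterion, the vanishing of the Klein–Gordon current, was formulated in [9], where the two criteria were seen to disagree at a big rip.

Here we make neither approximation. Theorem 1 gives a necessary and sufficient condition on the potential for the DeWitt criterion to hold automatically. It proves the conjecture of [5] for the type-II singularities of our class of potentials. Theorem 2 gives the asymptotic form of the exact solutions at the big freeze. To our knowledge, neither result has been obtained before.

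Our tools have precedents. Wave equations with a singular mass that depends only on time are analyzed in [10]. The momentum conjugate to the volume is a familiar variable in quantum cosmology [11]. The improved stability of the Helmholtz Cauchy problem at low frequencies is known from [12]. We also use commuting vector fields in the manner of [13], and standard asymptotic integration of ordinary differential equations [14].

Section II describes the classical models. Section III introduces the quantum states and proves the classification. Section IV treats the big freeze in detail, and Sec. V discusses boundary conditions. We conclude in Sec. VI. The energy estimates are proved in the Appendix.

## II. THE CLASSICAL SINGULARITIES INDUCED BY SCALAR FIELDS

Consider a flat Friedmann universe with $\rho=\frac\ell2(d\phi/dt)^2+V(\phi)$, where $\ell=1$ for a standard field and $\ell=-1$ for a phantom. With $\kappa^2=8\pi G$ and $\alpha=\ln(a/a_0)$, set

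$$
y=3\alpha,\qquad v=e^y,\qquad x=\sqrt{\tfrac32}\,\kappa|\phi|,\qquad Q(x)=-\ell\,\frac{4a_0^6}{3\hbar^2\kappa^2}V .
\tag{1}
$$

The two signs of $\phi$ are treated separately, and no condition is imposed at $\phi=0$.

### A. The generalized Chaplygin gas

The full potentials of [3, 4] become

$$
Q=\frac{W_0^2}{2}\left(s^{-\gamma}-\ell s^{2-\gamma}\right),\qquad
\gamma=\frac{2\beta}{1+\beta},\qquad
W_0^2=\frac{4a_0^6|A|^{1/(1+\beta)}}{3\hbar^2\kappa^2}.
\tag{2}
$$

Here $s=\sinh bx$ for $\ell=1$ and $s=\sin bx$ for $\ell=-1$, with $b=|1+\beta|/\sqrt2$. The phantom field ranges over $0<x\le x_\star=\pi/2b$.

The big freeze corresponds to $\beta<-1$, that is, $\gamma>2$. The range $\beta>0$, that is, $0<\gamma<2$, gives the big brake for $\ell=1$ and the big *démarrage* for $\ell=-1$. The GCG trajectory meets its singularity at $x=y=0$.

### B. General singular potentials

More generally, we assume that $Q$ is smooth on some interval $(0,x_0]$ and that

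$$
Q>0,\qquad Q'<0,\qquad \gamma(x):=-\frac{xQ'}{Q}\to\gamma\in(0,\infty)\quad(x\to0).
\tag{H}
$$

This includes (2) and all inverse powers with logarithmic factors. It implies $x^{-\gamma+\epsilon}\lesssim Q\lesssim x^{-\gamma-\epsilon}$ for every $\epsilon>0$. Moreover, for small $x$,

$$
\int_x^{x_0}\!\sqrt Q=o(\sqrt Q),\qquad\text{and}\qquad \int_x^{x_0}\!\sqrt Q\lesssim x\sqrt Q\quad\text{if }\gamma>2 .
\tag{3}
$$

The first relation holds because $Q$ diverges monotonically. The second follows from $-(x\sqrt Q)'=(\gamma(x)/2-1)\sqrt Q$.

In terms of the rescaled Hubble rate $z=-2a_0^3H/\hbar\kappa^2$, the Friedmann equations take the Hamilton–Jacobi form [15]

$$
z'^2=Q+\ell z^2,\qquad y'=-\ell z/z' .
\tag{4}
$$

On a trajectory running into $x=0$, Gronwall's inequality and (3) give $z=o(\sqrt Q)$, so $|z'|\sim\sqrt Q$. The scale factor thus has a finite limit, while $dH/dt\propto z'^2$ diverges. Hence the whole line $x=0$ is singular. It is of type III if $\int_0\sqrt Q\,dx=\infty$ and of type II otherwise.

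## III. WHEELER–DEWITT EQUATION AND QUANTUM STATES

With the Laplace–Beltrami ordering used in [3], the Wheeler–DeWitt equation is

$$
\mathcal P\Psi:=\Psi_{xx}-\ell\Psi_{yy}+v^2Q(x)\Psi=0 .
\tag{5}
$$

The Klein–Gordon flux density through a line of constant $\phi$ is $j=\operatorname{Im}(\bar\Psi\Psi_x)$. We use $x$ as the evolution variable and write $\|\cdot\|$ for the norm of $L^2(\mathbb R,dy)$ at fixed $x$.

### A. The standard scalar field

For $\ell=1$ we call *admissible* every smooth solution on a strip $0<x\le x_1$, $y\in\mathbb R$.

Equation (5) is then hyperbolic with unit propagation speed. Cutting off the Cauchy data at $x_1$ far enough out leaves the solution unchanged on any given bounded range of $y$. In proving local statements we may therefore assume that $\Psi$ is supported in a fixed bounded $y$-interval.

### B. The phantom scalar field

For $\ell=-1$ the equation is elliptic, and its Cauchy problem is ill posed. We pass to the representation of the Hubble rate,

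$$
\Psi(y,x)=v^{1/2}\int_{\mathbb R}e^{izv}F(z,x)\,dz,
\tag{6}
$$

with $F$ even in $z$. Multiplication by $v$ acts on $F$ as $i\partial_z$, and $\partial_y$ acts as $-(z\partial_z+\frac12)$. Equation (5) becomes

$$
F_{xx}=\partial_z\!\left[(Q-z^2)F_z\right]-\tfrac14F .
\tag{7}
$$

This equation is *hyperbolic* in the classically allowed region $z^2<Q$. Its characteristics are the trajectories (4).

We call a phantom solution *admissible* if it arises from data $F,F_x$ at some $x_1\le x_0$ that are smooth, even and compactly supported in $z^2<Q(x_1)$. Since $Q\to\infty$, any bounded range of Hubble rates is allowed if $x_1$ is small.

Such data determine a solution on all of $0<x\le x_1$. To see this, let the data be supported in $|z|<R(x_1)<\sqrt{Q(x_1)}$, and let $R$ solve $R'=-\sqrt{Q-R^2}$.

Suppose $Q-R^2$ had a first zero as $x$ decreases. Its derivative there would be $Q'<0$, which contradicts its positivity just to the right. So the cone $|z|\le R(x)$ stays inside the hyperbolic region.

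On any compact $x$-interval we can now modify $Q-z^2$ outside the cone to make it uniformly positive, and solve the resulting Cauchy problem. By finite propagation speed, the solution is supported in the cone, so it solves (7). From (3),

$$
R^2=o(Q),\qquad\text{and}\qquad R^2\lesssim x^2Q\quad\text{if }\gamma>2 .
\tag{8}
$$

### C. The behavior at the singularity

**Theorem 1.** *Assume* (H), *and let $\ell=\pm1$.*

*(a) If $\int_0xQ\,dx=\infty$, every admissible solution tends to zero as $x\to0$, locally uniformly in $y$.*

*(b) If $\int_0xQ\,dx<\infty$, every admissible solution has a locally uniform limit $\Psi_0(y)$. For each $y_0$, the solutions with $\Psi_0(y_0)=0$ form a proper linear subspace. They satisfy $\Psi=O(x)$ and $j=O(x)$ at $y=y_0$.*

We use two estimates from the Appendix. For $\ell=1$ they refer to solutions of bounded support. For every $\epsilon>0$,

$$
\gamma\le2:\qquad \|\partial_y^m\Psi\|=O(x^{-\epsilon})\quad\text{for all }m,
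\tag{9}
$$

$$
\gamma>2:\qquad \|v^k\Psi\|=O(x^{\gamma/4-\epsilon}),\quad \|v^k\Psi_y\|=O(x^{1-\gamma/4-\epsilon})\quad\text{for large }k .
\tag{10}
$$

There are three cases.

**Case $\gamma>2$.** The integral diverges. Apply $\sup|g|^2\le2\|g\|\|g_y\|$ to $g=v^k\Psi$. By (10), $\Psi=O(x^{1/2-\epsilon})$ locally uniformly.

**Case $\gamma\le2$, divergent integral.** Put $\tau=-\ln x$ and $q=x^2Q$, and let a dot denote $\partial_\tau$. Then $\int xQ\,dx=\int q\,d\tau$ and $\dot q/q=\gamma(x)-2$.

By (9) and the Sobolev inequality, $\Psi_{yy}=O(x^{-1/2})$ uniformly in $y$. So (5) is a forced, damped oscillator at each $y$:

$$
\ddot\Psi+\dot\Psi+v^2q\Psi=\ell x^2\Psi_{yy}=O(e^{-\tau}).
\tag{11}
$$

Define

$$
\Lambda=|\dot\Psi|^2+v^2q|\Psi|^2+\operatorname{Re}(\bar\Psi\dot\Psi)+\tfrac12|\Psi|^2 .
$$

On a compact $y$-interval, $\Lambda$ is comparable to $|\dot\Psi|^2+(1+q)|\Psi|^2$. For large $\tau$ and some $c>0$, Eq. (11) gives

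$$
\dot\Lambda=-|\dot\Psi|^2-(3-\gamma(x))v^2q|\Psi|^2+O(e^{-\tau}\Lambda^{1/2})
\le-c\min(1,q)\,\Lambda+Ce^{-\tau}\Lambda^{1/2}.
\tag{12}
$$

Since $\dot q/q$ is bounded, convergence of $\int\min(1,q)\,d\tau$ would force $q\to0$, and hence convergence of $\int q\,d\tau$. So $\int\min(1,q)\,d\tau=\infty$, and (12) yields $\Lambda\to0$ uniformly on the interval. This completes the proof of (a).

**Case of a convergent integral.** Here $\gamma\le2$ and $q\to0$. By (12), $\Psi$ is bounded. By (11), $\dot\Psi+\Psi$ has an integrable derivative and converges locally uniformly to some $\Psi_0$. It follows that $\Psi\to\Psi_0$ and $\dot\Psi\to0$.

Next choose a fixed datum $f$ with $f(y_0)\neq0$. For $\ell=1$ take it compactly supported. For $\ell=-1$ take it of the form (6), with $F\ge0$ supported near $z=0$. Solve with $\Psi=f$ and $\Psi_x=0$ at $\tau=\tau_1$.

The constants in (9), and hence the bound on $\Lambda$, are independent of large $\tau_1$ (see the Appendix). Integrating (11) gives

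$$
|\Psi_0(y_0)-f(y_0)|\le C\int_{\tau_1}^\infty(q+e^{-\tau})\,d\tau .
$$

For large $\tau_1$ we therefore have $\Psi_0(y_0)\ne0$, so the subspace is proper.

Finally, fix $y=y_0$. The equation $\varphi''+v^2Q\varphi=0$ has a solution with $\varphi_1/x\to1$ and $\varphi_1'\to1$, obtained by Volterra iteration. A second solution is $\varphi_2=\varphi_1\int_x^{x_2}\varphi_1^{-2}$ with $x_2$ small. It obeys $\varphi_2\to1$ and $\varphi_2'=O(1/x)$. Variation of constants gives

$$
\Psi=\Big(\mathrm{const}+\ell\!\int_0^x\!\varphi_2\Psi_{yy}\Big)\varphi_1+\Big(\Psi_0(y_0)-\ell\!\int_0^x\!\varphi_1\Psi_{yy}\Big)\varphi_2 .
$$

If $\Psi_0(y_0)=0$, then $\Psi=O(x)$ and $\Psi_x=O(1)$, so $j=O(x)$. ∎

We can now compare with the classical theory. At a type-II singularity, $x\sqrt Q\le\int_0^x\sqrt Q$ is bounded, so $\int_0xQ<\infty$. *At every type-II singularity of the class* (H), *the DeWitt criterion therefore fails outside a proper subspace of the admissible states.*

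This is the conjecture of [5] for these models, with "weak" understood in Królak's sense. The conjecture does not hold in Tipler's sense, in which the big freeze is also weak [7].

The classical and quantum thresholds do not coincide. For $Q=x^{-2}|\ln x|^{-r}$ the singularity is of type III when $r\le2$, but all admissible solutions vanish only when $r\le1$.

## IV. THE WAVE FUNCTION AT THE BIG FREEZE

Let $Q$ be given by (2) with $\beta<-1$, and put $n=\gamma/2-1=1/|1+\beta|$. The function $W=W_0s^{-n}$ satisfies $W'^2-\ell W^2=Q$. Hence $S=vW$ solves the Hamilton–Jacobi equation exactly. Define

$$
\omega=-S_x\asymp v\,x^{-\gamma/2},\qquad h=-W/W' .
$$

Then $S=h\omega$, and $h=\sqrt2\tanh bx$ for $\ell=1$, while $h=\sqrt2\tan bx$ for $\ell=-1$. We work at $x$ so small that $h^2\le\frac12$.

**Theorem 2.** *Let $\beta<-1$ and $\ell=\pm1$.*

*(i) For every admissible solution there are continuous functions $C_\pm(y)$ such that, locally uniformly as $x\to0$,*

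$$
\Psi=\omega^{-1/2}\left[C_+e^{iS}+C_-e^{-iS}+o(1)\right],\qquad j\to|C_-|^2-|C_+|^2 .
\tag{13}
$$

*In particular, $\Psi=O\big(|\phi|^{\beta/(2+2\beta)}\big)$.*

*(ii) The pair $(C_+,C_-)$ determines $\Psi$. The exponent in (i) is therefore optimal for every nonzero admissible solution.*

*(iii) For $\ell=1$, every pair of smooth compactly supported functions $C_\pm$ occurs.*

### A. The amplitudes

Differentiation with respect to $y$ produces the large factor $S$. We avoid this by differentiating along the level curves of $S$. Put

$$
Z\Psi=\Psi_y+h\Psi_x,\qquad \mathcal G=\Psi_{xx}+\omega^2\Psi=\ell(\Psi_{yy}+S^2\Psi).
$$

Since $(\partial_y-h\partial_x)Z\Psi=\Psi_{yy}-h^2\Psi_{xx}-hh'\Psi_x$, we have

$$
(\ell-h^2)\,\mathcal G=(\partial_y-h\partial_x)Z\Psi+hh'\Psi_x .
\tag{14}
$$

The equation for $W$ gives $2Q+hQ'=-2h'W'^2$. Consequently,

$$
\mathcal PZ\Psi=h''\Psi_x+2h'\Psi_{xx}-(2Q+hQ')v^2\Psi=h''\Psi_x+2h'\mathcal G .
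\tag{15}
$$

By (14), the right-hand side contains only first derivatives of $\Psi$ and $Z\Psi$, with bounded coefficients. The Appendix deduces that, for $w=\Psi$ and $w=Z\Psi$ and all large $k$,

$$
\|v^kw_x\|^2+\|v^kw_y\|^2+Q\|v^{k+1}w\|^2=O(x^{-\gamma/2}).
\tag{16}
$$

By (14), it follows that $\|v^k\mathcal G\|=O(x^{-\gamma/4})$.

Now define

$$
c_\pm=\tfrac12e^{\mp iS}\omega^{-1/2}(\omega\Psi\pm i\Psi_x).
$$

Then $\Psi=\omega^{-1/2}(c_+e^{iS}+c_-e^{-iS})$ and $j=|c_-|^2-|c_+|^2$ hold exactly. Direct differentiation gives

$$
\partial_y\!\left[e^{\mp iS}(\omega\Psi\pm i\Psi_x)\right]
=e^{\mp iS}\left[\omega(\Psi+Z\Psi)\pm i\big((Z\Psi)_x-h'\Psi_x-h\mathcal G\big)\right],
\tag{17}
$$

$$
\partial_xc_\pm=\mu\, e^{\mp2iS}c_\mp\pm\tfrac i2\,\omega^{-1/2}e^{\mp iS}\mathcal G,\qquad \mu=\frac{W''}{2W'}=O(1/x).
\tag{18}
$$

Let $I$ be a compact $y$-interval. By (16) and (17), the $c_\pm$ are bounded in $H^1(I)$. To remove the oscillating term in (18), set

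$$
\tilde c_\pm=c_\pm\mp\frac{\mu}{2i\omega}e^{\mp2iS}c_\mp .
$$

We have $\mu/\omega=O(x^n)$, $\partial_x(\mu/\omega)=O(x^{n-1})$ and $\|\partial_xc_\pm\|_{L^2(I)}=O(1/x)$. Hence

$$
\|\partial_x\tilde c_\pm\|_{L^2(I)}=O(1+x^{n-1}),
$$

which is integrable at $x=0$. So $\tilde c_\pm$, and with them $c_\pm$, converge in $L^2(I)$. The $H^1$ bound makes the convergence uniform. This proves (i).

### B. Uniqueness

Suppose that $C_\pm\equiv0$.

For $\ell=1$, let $\Phi$ be any solution with compactly supported data, and let $d_\pm$ be its amplitudes. The Wronskian

$$
\int(\bar\Phi\Psi_x-\bar\Phi_x\Psi)\,dy=-2i\int(\bar d_+c_+-\bar d_-c_-)\,dy
$$

is independent of $x$ and tends to zero. Since the data of $\Phi$ are arbitrary, $\Psi=0$.

For $\ell=-1$ and $\Psi\ne0$, the Appendix also gives the lower bound

$$
\|v^k\Psi_x\|^2+Q\|v^{k+1}\Psi\|^2\gtrsim x^{-\gamma/2}
\tag{19}
$$

for large $k$. Equivalently, $\int v^{2k+1}(|c_+|^2+|c_-|^2)\,dy$ stays away from zero. By (16), the same integrals with $k\pm1$ in place of $k$ are bounded. The regions $v<\delta$ and $v>1/\delta$ thus contribute only $O(\delta^2)$, uniformly in $x$. This contradicts the locally uniform convergence $c_\pm\to0$, and (ii) follows.

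### C. Prescribing the amplitudes

Let $\ell=1$. By linearity and complex conjugation, it suffices to treat $C_-=0$. For $\Phi=\omega^{-1/2}e^{iS}g$ one finds

$$
\mathcal P\Phi=-2i\omega^{1/2}e^{iS}\,(g_x+hg_y-\mathcal Kg),\qquad
\mathcal Kg=\frac{\omega^{-1/2}}{2i}(\partial_x^2-\partial_y^2)(\omega^{-1/2}g).
$$

In the coordinates $(\eta,x)$ with $\eta=y-\int_0^xh$, the operator $\partial_x+h\partial_y$ becomes $\partial_x$.

Let $\Sigma_m$ consist of the smooth functions supported in $\eta\in\operatorname{supp}C_+$ that remain $O(x^m)$ under any number of applications of $x\partial_x$ and $\partial_\eta$. Then $\mathcal K$ maps $\Sigma_m$ to $\Sigma_{m+n-1}$. Set

$$
g_0=C_+(\eta),\qquad g_i=\int_0^x\mathcal Kg_{i-1}\,dx\in\Sigma_{in}.
$$

Borel's lemma gives a function $g\sim\sum g_i$. For this $g$, the error $\mathcal P\Phi$ and all its derivatives are $O(x^\infty)$.

To remove the error, solve $\mathcal Pr=-\mathcal P\Phi$ for $x\ge\delta$, with zero data at $x=\delta$. Since $Q'<0$, the energy $E=\|r_x\|^2+\|r_y\|^2+Q\|vr\|^2$ obeys

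$$
E'\le2E^{1/2}\|\mathcal Pr\| .
$$

So $E=O(x^\infty)$ uniformly in $\delta$. The same holds inductively for all $y$-derivatives of $r$, because commuting with $\partial_y$ only adds sources of the form $v^2Q$ times lower derivatives.

By the Arzelà–Ascoli theorem, a subsequence converges smoothly as $\delta\to0$. The limit yields an exact solution $\Phi+r$ with amplitudes $(C_+,0)$. ∎

## V. BOUNDARY CONDITIONS AND SINGULARITY AVOIDANCE

In [3] the wave function is also required to decay in the range of scale factors that the GCG trajectory does not enter. Exact solutions can meet this requirement in all three models of that paper, over the full range of $\phi$.

### A. The big freeze

For the standard field the condition is $\Psi\to0$ as $\alpha\to-\infty$. Take any smooth compactly supported data on a line $x=x_1$. The solution exists for all $x>0$ and has compact support in $\alpha$ at each $\phi$. It vanishes at the singularity by Theorem 2.

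For the phantom field the condition is $\Psi\to0$ as $\alpha\to\infty$. Here $Q'<0$ on all of $(0,x_\star)$, so the construction of Sec. III B can start at $x_1=x_\star$.

Any two smooth even functions compactly supported in $|z|<W_0$ then give a solution on the whole strip. By (6), at each $\phi$ it decays faster than every power of $a$ as $a\to\infty$. It too vanishes at the singularity by Theorem 2.

### B. The big *démarrage*

For every $\beta>0$, Theorem 1(b) shows that the DeWitt criterion is a genuine boundary condition. The inverse-square approximation misses this because it replaces $x^{2/(1+\beta)}$ by $1$, which fails as $x\to0$ however large $\beta$ is.

Exact solutions obeying the condition can be written down. Let $\ell=\pm1$, and assume only that $M(x)=\int_0^x\xi|Q(\xi)|\,d\xi$ is finite. For $\lambda\in\mathbb C$, let $e_i$ solve

$$
e_i''=\ell(\lambda+2i)^2e_i,\qquad e_i(0)=0,\qquad e_i'(0)=1,
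$$

where $i=0,1,2,\dots$ is an index. Define

$$
\Psi_\lambda=\sum_{i\ge0}v^{\lambda+2i}f_i(x),\qquad f_0=e_0,\qquad
f_i(x)=-\int_0^xe_i(x-\xi)Q(\xi)f_{i-1}(\xi)\,d\xi .
\tag{20}
$$

Since $|e_i|\le xe^{(|\lambda|+2i)x}$, induction gives $|f_i|\le xe^{(|\lambda|+2i)x}M^i/i!$. Therefore

$$
|\Psi_\lambda|\le x\,|v^\lambda|\exp\!\left(|\lambda|x+v^2e^{2x}M(x)\right).
$$

The series converges everywhere and can be differentiated term by term. It solves (5), because $f_i''-\ell(\lambda+2i)^2f_i=-Qf_{i-1}$.

As $x\to0$ we have $\Psi_\lambda/x\to v^\lambda$, so these solutions are linearly independent and vanish at the singularity. For $\operatorname{Re}\lambda>0$ they also vanish as $\alpha\to-\infty$, as required at the big *démarrage*. For $\ell=-1$ we do not claim that they have the form (6).

If $Q$ itself is integrable, one may instead start from $f_0=e_0'$. Then $|f_i|\le e^{(|\lambda|+2i)x}\big(x\int_0^x|Q|\big)^i/i!$, and the solution has boundary value $v^\lambda\neq0$. Thus both vanishing and nonvanishing exact solutions exist for all the type-IV potentials of [5].

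### C. Other phantom solutions

Some restriction on phantom states is unavoidable. *For each phantom potential* (2), *there is a smooth solution on $\Omega=\mathbb R\times(0,x_\star)$ that is unbounded near $x=y=0$.*

We use the Lax–Malgrange theorem [16]. Let an elliptic operator have analytic coefficients on $\Omega$. Let $K\subset\Omega$ be compact, with no component of $\Omega\setminus K$ relatively compact in $\Omega$. Then every solution defined near $K$ is a uniform limit on $K$ of solutions on $\Omega$.

Put $\delta_m=2^{-m-2}x_\star$ and $K_m=[-m,m]\times[\delta_m,x_\star-\delta_m]$ for $m\ge1$. The point $P_m=(0,\frac34\delta_m)$ lies in $K_{m+1}\setminus K_m$.

On a small disc around $P_m$, the Cauchy–Kovalevskaya theorem gives a solution with any chosen value at $P_m$. Approximate this solution on the disc and zero on $K_m$. Inductively we obtain solutions $\Phi_m$ on $\Omega$ with

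$$
|\Phi_m|\le2^{-m}\ \text{ on }K_m,\qquad \Big|\sum_{i\le m}\Phi_i(P_m)\Big|\ge m+1 .
$$

Their sum converges locally uniformly and is a smooth solution by elliptic regularity. It satisfies $|\Psi(P_m)|\ge m$.

## VI. CONCLUSIONS AND OUTLOOK

For the potentials (H), a single integral decides whether the DeWitt criterion follows from the exact Wheeler–DeWitt equation. For the GCG the outcome is as follows.

| Singularity | Range | Admissible solutions as $\phi\to0$ | Flux density |
|---|---|---|---|
| Big freeze (standard or phantom) | $\beta<-1$ | All vanish, with exponent $\beta/(2+2\beta)$ | Tends to $\lvert C_-\rvert^2-\lvert C_+\rvert^2$ |
| Big *démarrage*, big brake | $\beta>0$ | Generically a nonzero limit | Vanishes wherever $\Psi$ does |

The exponent $\frac12$ found in [3] for the oscillating solutions is recovered as $\beta\to-\infty$. The automatic vanishing found there holds for every smooth solution at the standard big freeze. At the phantom big freeze it needs a restriction on the states. At the big *démarrage* it holds for no finite $\beta$.

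The vanishing at the big freeze comes from the factor $\omega^{-1/2}$ and places no restriction on admissible states. For the standard field, the ambiguity noted in [3] consists of the two amplitudes $C_\pm$. Choosing $C_-=0$ gives an exact solution that satisfies the DeWitt criterion while its entire conserved flux reaches the singularity. The flux vanishes there only under the additional condition $|C_+|=|C_-|$.

Our results concern the flat minisuperspace model with one factor ordering, and they do not select an inner product. We have not determined which amplitudes occur for the phantom field. It would also be of interest to learn whether the no-boundary or tunnelling proposals fix $C_\pm$.

## APPENDIX: JUSTIFICATION OF THE ENERGY ESTIMATES

### 1. Basic inequalities

For $\ell=1$, we consider smooth functions $w$ supported in a fixed bounded $y$-interval. For $\ell=-1$, we consider functions (6) with $F$ smooth, even or odd, and supported in $|z|\le R(x)$.

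Both classes are preserved by $\partial_x$, $\partial_y$ and $Z$, and by multiplication by $v$. Integration by parts in $y$ produces no boundary terms.

For $\ell=-1$, Plancherel's theorem gives $\|w\|^2=\pi\int|F|^2dz$. Two inequalities follow:

$$
\|w_y\|\le R\,\|vw\|,\qquad \|v^kw\|\le\frac Rk\,\|v^{k+1}w\|\quad(k\ge1).
\tag{A1}
$$

The first comes from $\int|zF_z+\frac12F|^2=\int|zF_z|^2-\frac14\int|F|^2$.

For the second, note that $\partial_z^kF$ is orthogonal on $[-R,R]$ to all polynomials of degree less than $k$. The spectrum of the Legendre operator therefore gives

$$
k(k+1)\int|\partial_z^kF|^2\le\int(R^2-z^2)\,|\partial_z^{k+1}F|^2 .
$$

Now let $\mathcal L=x^2\mathcal P=\partial_\tau^2+\partial_\tau-\ell x^2\partial_y^2+qv^2$. For $u=v^kw$ define

$$
T=\|\dot u\|^2,\qquad U=q\|vu\|^2,\qquad Y=x^2\|u_y\|^2,\qquad X=\operatorname{Re}\langle u,\dot u\rangle .
$$

Integration by parts gives

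$$
\begin{aligned}
\partial_\tau(T+U+\ell Y)&=-2T+(\gamma(x)-2)U-2\ell Y+2\operatorname{Re}\langle\dot u,\mathcal Lu\rangle,\\
\dot X&=T-U-\ell Y-X+\operatorname{Re}\langle u,\mathcal Lu\rangle .
\end{aligned}
\tag{A2}
$$

Since $\mathcal Lu=v^k\mathcal Lw-\ell x^2(2ku_y-k^2u)$, we also have

$$
\|\mathcal Lu\|\le\|v^k\mathcal Lw\|+C_kx\,(Y^{1/2}+\|u\|).
\tag{A3}
$$

For $\ell=-1$, (8) and (A1) give $Y=o(U)$, and $Y\lesssim x^2U$ if $\gamma>2$. This is what makes the energies below positive in the elliptic case.

All statements below are for sufficiently small $x$.

### 2. The case $\gamma\le2$

The quantity $L_k[w]=T+U+\ell Y+X+\frac12\|u\|^2$ is comparable to $T+U+Y+\|u\|^2$. By (A2),

$$
\dot L_k=-T-(3-\gamma(x))U-3\ell Y+\operatorname{Re}\langle2\dot u+u,\mathcal Lu\rangle .
$$

The first three terms have a nonpositive sum. With (A3),

$$
\partial_\tau L_k^{1/2}\le C_kx\,L_k^{1/2}+C\|v^k\mathcal Lw\| .
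$$

Since $\int x\,d\tau<\infty$, $L_k[\Psi]$ is bounded for every $k$. Next,

$$
\mathcal L\,\partial_y^m\Psi=-qv^2\left[(\partial_y+2)^m-\partial_y^m\right]\Psi ,
$$

so that

$$
\|v^k\mathcal L\,\partial_y^m\Psi\|\lesssim q\sum_{i<m}L_{k+2}[\partial_y^i\Psi]^{1/2}.
$$

We have $q=O(e^{\epsilon\tau})$ for every $\epsilon>0$. Induction on $m$ then gives $L_k[\partial_y^m\Psi]=O(e^{\epsilon\tau})$ for all $k$, $m$ and $\epsilon$. This proves (9).

Suppose that $q$ is bounded and that fixed data $(f,0)$ are posed at $\tau_1$. The initial energies are then bounded independently of $\tau_1$, and one support interval, or one cone $R(x)$, serves for all $\tau_1$. So the constants in (9) are independent of $\tau_1$, as used in Sec. III C.

### 3. The case $\gamma>2$

Put $\sigma=\gamma/2-2$ and $n=\gamma/2-1$. We write $K$ for constants independent of $k$. Then

$$
\|u\|\le\frac Kk\,U^{1/2}.
\tag{A4}
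$$

For $\ell=-1$ this follows from (8) and (A1). For $\ell=1$ it holds because $v$ is bounded below on the support and $q\to\infty$.

For large $k$, the quantity

$$
N_k[w]=T+U+\ell Y+\tfrac\gamma2X
$$

is therefore comparable to $T+U+Y$, with constants independent of $k$. By (A2),

$$
\dot N_k=\sigma N_k-\gamma\ell Y+(\gamma(x)-\gamma)U-\tfrac\gamma2(1+\sigma)X+\operatorname{Re}\big\langle2\dot u+\tfrac\gamma2u,\mathcal Lu\big\rangle .
$$

The term $-\gamma\ell Y$ is nonpositive for $\ell=1$ and is $O(x^2N_k)$ for $\ell=-1$. Hence

$$
\partial_\tau N_k^{1/2}-\tfrac\sigma2N_k^{1/2}\le\big(K|\gamma(x)-\gamma|+C_kx\big)N_k^{1/2}+K\|u\|+K\|v^k\mathcal Lw\| .
\tag{A5}
$$

For $\ell=-1$ the same bound holds for the modulus of the left-hand side.

Given $\epsilon>0$, (A4) lets us take $k$ so large that the right-hand side is at most

$$
\epsilon N_k^{1/2}+K\|v^k\mathcal Lw\| .
\tag{A6}
$$

For $w=\Psi$ this gives $N_k[\Psi]^{1/2}=O(e^{(\sigma/2+\epsilon)\tau})$.

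For $w=\Psi_y$, the source is

$$
\|v^k\mathcal L\Psi_y\|=2q\|v^{k+2}\Psi\|\lesssim q^{1/2}N_{k+1}[\Psi]^{1/2}.
$$

Thus $N_k[\Psi_y]^{1/2}=O(e^{(\sigma/2+n+2\epsilon)\tau})$. Since $\|v^{k+1}w\|\lesssim q^{-1/2}N_k[w]^{1/2}$ and $\epsilon$ is arbitrary, (10) follows.

### 4. Sharp bounds for the Chaplygin gas

For the potentials (2), $\gamma(x)-\gamma=O(x^2)$ and $q^{1/2}\asymp e^{n\tau}$. Take $\epsilon=n/4$ in (A6). For $w=\Psi$ and large $k$,

$$
\|u\|\lesssim q^{-1/2}N_{k-1}^{1/2}=O\big(e^{(\sigma/2-3n/4)\tau}\big).
\tag{A7}
$$

Insert this into (A5). After multiplication by $e^{-\sigma\tau/2}$, the source term and the coefficient on the right are both integrable in $\tau$. Gronwall's inequality gives $N_k[\Psi]=O(e^{\sigma\tau})$.

For $w=Z\Psi$, Eqs. (14) and (15) give

$$
\|v^k\mathcal Lw\|\le C_kx\left(N_k[w]^{1/2}+N_k[\Psi]^{1/2}\right).
$$

The first term is absorbed in (A5), and the second is $O(xe^{\sigma\tau/2})$. The same two steps, (A6) followed by (A7), now give $N_k[Z\Psi]=O(e^{\sigma\tau})$. Since $e^{\sigma\tau}=x^{2-\gamma/2}$, this proves (16).

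Finally, let $\ell=-1$ and $\Psi\neq0$. Then $N_k[\Psi]>0$, by uniqueness of the Cauchy problem for (7). The two-sided form of (A6) gives $N_k^{1/2}\gtrsim e^{(\sigma/2-n/4)\tau}$.

Together with (A7), this yields $\|u\|/N_k^{1/2}=O(e^{-n\tau/2})$. By the two-sided form of (A5), $\ln(e^{-\sigma\tau}N_k)$ has an integrable derivative. Hence $e^{-\sigma\tau}N_k$ has a positive limit, which proves (19).
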